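\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[a4paper]{geometry}

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\newcommand{\ev}{{\mathrm e}}
\newcommand{\od}{{\mathrm o}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}

\begin{document}

\title[Best uniform rational approximation]{Localization and asymptotics of best uniform rational approximation}
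\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a localization principle for rational approximation in the uniform norm. Up to a squared logarithm, the degree needed to approximate a continuous function with a given accuracy is the sum of the degrees needed on the parts of its domain. We deduce that the errors of best approximation of a function with finitely many logarithmic singularities satisfy $R_n\sim c\,n^{-\alpha}$. This solves a problem of Pushnitski and Yafaev and gives the exact constant in an example studied by Gonchar in 1967. For real approximants, $c$ is expressed through the conformal modulus of two parallel segments. We also show that for a Brownian path, $\sqrt n\,R_n$ converges almost surely to a positive constant.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $E$ be a closed subset of the unit circle $\bbT$ or of the real line. For $f\in C(E)$, put
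$$
R_n^\bbF(f,E)=\inf\{\norm{f-r}_{C(E)}:\ r\text{ rational},\ \deg r\le n\}.
$$
If $\bbF=\bbC$, there is no further restriction. If $\bbF=\bbR$, both $f$ and $r$ are required to be real on the circle or the line. Statements in which $\bbF$ is omitted hold in both cases.

The order of decay of $R_n$ is known for wide classes of functions \cite{PP,Pek}, but there are few asymptotic formulas for functions with singularities on $E$. The best known is due to Stahl \cite{Stahl}:
$$
R_n^\bbR(\abs x^\alpha,[-1,1])\sim 4^{1+\alpha/2}\abs{\sin\tfrac{\pi\alpha}2}\,e^{-\pi\sqrt{\alpha n}}.
$$
Logarithmic singularities lead to power decay. Gonchar \cite{Gonchar} considered the function
\begin{equation}
\varphi(x)=\abs{\log x}^{-\alpha}\quad(0<x\le\tfrac12),\qquad \varphi(x)=0\quad(-\tfrac12\le x\le0),
\label{a1}
\end{equation}
and proved that $cn^{-\alpha}\le R_n\le C(\log n/n)^\alpha$. Later work on the order of approximation of such functions includes \cite{Pek,MP,Mard}.

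More is known in the BMO norm, where the Adamyan--Arov--Krein (AAK) theorem identifies the errors with the singular values of Hankel operators. Pushnitski and Yafaev found the eigenvalue asymptotics of the Hankel matrices $\{h(j+k)\}$ with $h(j)\sim j^{-1}(\log j)^{-\alpha}$ in \cite{PY1}. In \cite{PY2} they showed that separated singularities of the symbol contribute independently. In \cite{PY3} they deduced the asymptotics of the BMO errors for logarithmic singularities, and they stated the same question for the uniform norm as an open problem (item 7 of the remark after Theorem 1.1 there).

We solve this problem. No spectral description of the numbers $R_n$ is available, and the asymptotic constants differ from the BMO ones. The proof has three ingredients:
\begin{enumerate}[(i)]
\item a localization principle for the uniform norm, valid for all continuous functions;
\item a dilation invariant model problem, which for real approximants is solved by a conformal map;
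\item an estimate showing that smooth error terms are negligible.
\end{enumerate}
Hankel operators enter in (i). We apply them to the approximant instead of the function $f$, and we use only their ranks, at a precision much finer than the error of approximation.

\subsection{Logarithmic singularities}
Let $K(k)$ be the complete elliptic integral of the first kind with modulus $k$, and let $K'(k)=K(\sqrt{1-k^2})$. Put
\begin{equation}
u(\alpha)=\biggl(\frac1\pi\int_0^1\frac{K'(s^\alpha)}{K(s^\alpha)}\,ds\biggr)^\alpha .
\label{a2}
\end{equation}

\begin{theorem}\label{thm.a1}
For every $\alpha>0$ the function \eqref{a1} satisfies
$$
\lim_{n\to\infty}n^\alpha R_n^\bbR(\varphi,[-\tfrac12,\tfrac12])=\lim_{n\to\infty}n^\alpha R_n^\bbC(\varphi,[-\tfrac12,\tfrac12])=\tfrac12u(\alpha).
$$
\end{theorem}

For $z\in\bbC$, consider the two segments $\pm z+[-1,1]$. If they are disjoint, their complement in the Riemann sphere is conformally equivalent to an annulus $1<\abs w<e^{\fm(z)}$, and this defines $\fm(z)$. If they meet, we put $\fm(z)=0$. The next theorem covers all the continuous functions in \cite[Theorem 1.1]{PY3}.

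\begin{theorem}\label{thm.a2}
Let $\alpha>0$, let $\omega\in C(\bbT)$ be smooth away from the point $1$, and let
$$
\omega(e^{i\vartheta})=c_0\abs{\log\abs\vartheta}^{1-\alpha}+c_\pm\abs{\log\abs\vartheta}^{-\alpha}\quad\text{for small }\pm\vartheta>0,
$$
where $c_0=0$ if $\alpha\le1$. Put $a=(1-\alpha)c_0$ and $b=(c_+-c_-)/2$. Then $n^\alpha R_n(\omega,\bbT)$ has a finite limit, which is positive unless $a=b=0$. For real $\omega$,
\begin{equation}
\lim_{n\to\infty}n^\alpha R_n^\bbR(\omega,\bbT)=\biggl(\frac1{\pi^2}\int_0^\infty\fm\bigl((b+\tfrac{i\pi}2a)v^{-\alpha}\bigr)\,dv\biggr)^\alpha .
\label{a3}
\end{equation}
If $a=0$, the limit equals $\abs b\,u(\alpha)$ for both $\bbF=\bbR$ and $\bbF=\bbC$.
\end{theorem}

Both theorems are special cases of Theorem~\ref{thm.d1}, which allows several singular points and error terms.

\subsection{Discussion}
(1) With a normalization of the BMO norm for which $\norm f_{\rm BMO}\le\norm f_\infty$, Theorem 1.1 of \cite{PY3} states that
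\begin{equation}
\lim_{n\to\infty}n^\alpha\dist_{\rm BMO}(\omega,\mathcal R_n)=\varkappa(\alpha)\Bigl(\sum_\pm\abs{\tfrac a2\pm\tfrac{ib}\pi}^{1/\alpha}\Bigr)^\alpha .
\label{a4}
\end{equation}
Here $\mathcal R_n$ is the set of rational functions of degree at most $n$, and $\varkappa(\alpha)=\pi^{1-2\alpha}\bigl(\int_0^\infty(\cosh x)^{-1/\alpha}dx\bigr)^\alpha$ is the coefficient in the eigenvalue asymptotics of \cite{PY1}. For real $a,b$, the right side of \eqref{a4} is the right side of \eqref{a3} with $\fm(z)$ replaced by $2\operatorname{arccosh}\max\{\abs z,1\}$. This is the modulus of the two unit \emph{discs} centred at $\pm z$. So the passage from BMO to the uniform norm replaces each disc by its horizontal diameter, which increases the constant.

(2) The substitution $x=y^2$ turns an endpoint singularity into an interior one, and best real approximants of even functions are even. Hence Theorem~\ref{thm.d1} also gives the exact asymptotics of $R_n^\bbR(\abs{\log x}^{-\alpha},[0,\frac12])$, which is of order $n^{-\alpha-1}$.

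(3) For complex approximants and $a\ne0$, we express the limit through the model problem, but we have no closed formula for it. We do not consider approximants whose poles are confined to one side of the circle.

\subsection{Localization}
Let $N(\eps;f,E)$ be the least degree of a rational function $r$ such that $\abs{f-r}\le\eps$ on $E$. It plays the role of the eigenvalue counting function. The following theorem says that it is almost additive in $E$.

\begin{theorem}\label{thm.a3}
Let $I_1,\dots,I_m$ be closed subsets of $\bbT$. There is a constant $C$, depending only on these sets, such that the following holds for all $f\in C(\bbT)$ with $\norm f_\infty\le1$ and all $0<\delta\le\eps\le1$.
\begin{enumerate}[\rm(a)]
\item If the sets $I_j$ are disjoint and $n=N(\eps;f,\bbT)$, then
$$
\sum_jN(\eps+\delta;f,I_j)\le n+C\log^2\frac{n+2}\delta .
$$
\item If the interiors of the sets $I_j$ cover $\bbT$ and $n=\sum_jN(\eps;f,I_j)$, then
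$$
N(\eps+\delta;f,\bbT)\le n+C\log^2\frac{n+2}\delta .
$$
\end{enumerate}
\end{theorem}

Joining local approximants, as in (b), is a classical technique; see \cite{PP}. The main point is (a): a rational function cannot use the same poles to approximate on two separated sets. One consequence is the uniform counterpart of the principle of \cite{PY2}.

\begin{corollary}\label{cor.a4}
Let $f_1,\dots,f_m\in C(\bbT)$ have disjoint singular supports, and let $n^\alpha R_n(f_j,\bbT)\to c_j<\infty$ for some $\alpha>0$. Then
$$
n^\alpha R_n(f_1+\dots+f_m,\bbT)\to\bigl(c_1^{1/\alpha}+\dots+c_m^{1/\alpha}\bigr)^\alpha .
$$
\end{corollary}

The principle also applies to functions that are singular everywhere.

\begin{theorem}\label{thm.a5}
Let $W$ be a standard Brownian motion. There is a non-random constant $c_\bbF\in(0,\infty)$ such that $\sqrt n\,R_n^\bbF(W,[0,1])\to c_\bbF$ almost surely.
\end{theorem}

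The rate $n^{-1/2}$ is known for splines with free knots \cite{CMR}. We do not compute $c_\bbF$.

\subsection{The structure of the paper}
Section~\ref{sec.b} collects auxiliary facts. The localization principle is proved in Section~\ref{sec.c}. It is applied to logarithmic singularities in Section~\ref{sec.d} and to Brownian motion in Section~\ref{sec.e}.

\section{Preliminaries}\label{sec.b}

\subsection{The counting function}
We identify $\bbT$ with $\bbR\cup\{\infty\}$ by the M\"obius map $y=\tan(\vartheta/2)$, where $e^{i\vartheta}\in\bbT$. This preserves degrees and reality. The function $N(\eps;f,E)$ decreases with $\eps$ and increases with $E$. It does not change when a constant is added to $f$, and
\begin{equation}
N(\eps_1+\eps_2;f_1+f_2,E)\le N(\eps_1;f_1,E)+N(\eps_2;f_2,E).
\label{b1}
\end{equation}
The relations $\eps^{1/\alpha}N(\eps;f,E)\to\Theta$ as $\eps\to0$ and $n^\alpha R_n(f,E)\to\Theta^\alpha$ as $n\to\infty$ are equivalent. By Jackson's theorem,
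\begin{equation}
N(\eps;f,\bbT)\le C_M\bigl(\norm f_{C^M}/\eps\bigr)^{1/M}.
\label{b2}
\end{equation}
The same bound holds on $[0,1]$ for H\"older functions of exponent $M\in(0,1)$.

\subsection{Hankel operators and the uniform norm}
Let $s_1(T)\ge s_2(T)\ge\dots$ be the singular values of a compact operator $T$. We say that $T$ is of \emph{type} $(k,\delta)$ if $\sum_{j>k}s_j(T)\le\delta$. Equivalently, $T$ is the sum of an operator of rank at most $k$ and an operator of trace norm at most $\delta$. Types add when operators are added. If an orthogonal sum $\bigoplus T_j$ is of type $(k,\delta)$, then the $T_j$ are of types $(k_j,\delta)$ with $\sum k_j\le k$.

Let $P$ be the orthogonal projection of $L^2(\bbT)$ onto the Hardy space. We identify a bounded function $g$ with the operator of multiplication by $g$. The singular values of the commutator $[P,g]=Pg(I-P)-(I-P)gP$ are those of the two Hankel matrices
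$$
\Gamma_\pm(g)=\{\widehat g(\pm(i+j+1))\}_{i,j\ge0}
$$
taken together.

We use the AAK and Kronecker theorems in the following form \cite[Chapters 1 and 4]{Peller}. If $\Gamma_+(g)$ is compact and $k\ge0$, then there is a rational function $s_+$ of degree at most $k$, analytic in the closed unit disc and vanishing at $0$, such that $\Gamma_+(s_+)$ has rank at most $k$ and $\norm{\Gamma_+(g-s_+)}=s_{k+1}(\Gamma_+(g))$.

The next lemma is a crude version of the error bounds used in model reduction \cite{Glover}.

\begin{lemma}\label{lma.b1}
Let $g\in C(\bbT)$, and let $[P,g]$ be of type $(k,\delta)$. Then there is a rational function $s$, real if $g$ is real, such that $\deg s\le k+1$ and $\norm{g-s}_\infty\le12(k+1)\delta$.
\end{lemma}

\begin{proof}
The matrices $\Gamma_\pm(g)$ are of types $(k_\pm,\delta)$ with $k_++k_-\le k+1$. For real $g$ they are complex conjugate, and we take $k_+=k_-=\lceil k/2\rceil$.

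Let $s_+$ be the AAK approximant of degree at most $k_+$. The matrix $\Gamma_+(g-s_+)$ has norm at most $\delta$ and is of type $(2k_+,\delta)$. So its trace norm is at most $(2k_++1)\delta$. The sum of the moduli of the entries on any one diagonal does not exceed the trace norm. The main diagonal and the next one together contain all Fourier coefficients of positive index. Therefore
$$
\sum_{j\ge1}\abs{\widehat g(j)-\widehat s_+(j)}\le2(2k_++1)\delta .
$$
Construct $s_-$ for the negative indices in the same way, taking $s_-=\overline{s_+}$ on $\bbT$ if $g$ is real. Then $s=\widehat g(0)+s_++s_-$ has the required properties.
\end{proof}

\subsection{Cut-off functions}
We use smooth functions satisfying the Gevrey bounds $\abs{\beta^{(k)}}\le C^{k+1}k!^2$. This class contains partitions of unity subordinate to any open cover of $\bbT$. Fix a finite family $\mathcal B$ of such functions.

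A \emph{cut-off of complexity $h$} is a function $\chi:\bbT\to[0,1]$ that is a sum of at most $h$ terms $\pm\beta\circ\gamma$, where $\beta\in\mathcal B$ and $\gamma$ is a conformal automorphism of the disc. On the line, these automorphisms include all translations and dilations.

\begin{lemma}\label{lma.b2}
If $\chi$ is a cut-off of complexity $h$ and $0<\delta\le1/2$, then $[P,\chi]$ is of type $(d,\delta)$ with $1\le d\le Ch\log^2(h/\delta)$. The constant $C$ depends only on $\mathcal B$.
\end{lemma}

\begin{proof}
The unitary operator $f\mapsto(\gamma')^{1/2}f\circ\gamma$ commutes with $P$. Hence $[P,\beta\circ\gamma]$ is unitarily equivalent to $[P,\beta]$. We have $\widehat\beta(j)=O(e^{-c\sqrt{\abs j}})$, and both the rank and the trace norm of $[P,z^j]$ equal $\abs j$. It remains to truncate the Fourier series of each $\beta$ at $\abs j\le C\log^2(h/\delta)$.
\end{proof}

We always include in $\mathcal B$ two functions on the line. The first is a function $\beta\ge0$ supported in $[-1,1]$ with $\sum_{k\in\mathbb Z}\beta(x-k)=1$. The second is an even function $\theta(y)$, non-increasing in $\abs y$, which equals $1$ for $\abs y\le1/e$ and $0$ for $\abs y\ge1$.

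\subsection{Existence of limits}
We need a variant of the subadditivity lemma in which the accuracy is allowed to change.

\begin{lemma}\label{lma.b3}
Let $\nu(L,t)\ge0$ be finite and non-increasing in $t$. Suppose that
\begin{equation}
\frac{\nu(L',t+1/L)}{L'}\le(1+CL^{-1/3})\frac{\nu(L,t)}L+CL^{-1/3}
\label{b3}
\end{equation}
for $1\le t\le2$, all large $L$, and $L^2\le L'\le L^4$. Then for each $t>1$ the number $\limsup_{L\to\infty}\nu(L,t)/L$ is finite and does not exceed $\liminf_{L\to\infty}\nu(L,1)/L$.
\end{lemma}

\begin{proof}
Fix a large $L_0$. Every $L'\ge L_0^2$ is the last term of a chain $L_0,L_1,\dots$ with $L_i^2\le L_{i+1}\le L_i^4$. Applying \eqref{b3} along the chain gives
$$
\frac{\nu(L',1+2/L_0)}{L'}\le\exp(2CL_0^{-1/3})\Bigl(\frac{\nu(L_0,1)}{L_0}+2CL_0^{-1/3}\Bigr).
$$
Let $L'\to\infty$, and then let $L_0\to\infty$ along a sequence that realizes the lower limit.
\end{proof}

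\section{The localization principle}\label{sec.c}

\subsection{Statement of the main result}
In the applications the number of cut-offs may grow and their supports may shrink. We therefore need a M\"obius invariant form of Theorem~\ref{thm.a3}.

\begin{theorem}\label{thm.c1}
Let $\chi_1,\dots,\chi_m$ be cut-offs of complexity $h$. Put $U_j=\supp\chi_j$ and $U=\bigcup U_j$. Let $f\in C(U)$, $\eps>0$, $H=\norm f_{C(U)}+\eps$ and $0<\delta\le H$. Put
$$
D(n)=Cmh\log^2X,\qquad X=2mh(n+2)H/\delta,
$$
where $C$ is a sufficiently large constant depending only on $\mathcal B$.
\begin{enumerate}[\rm(a)]
\item If the sets $U_j$ are disjoint and $n=N(\eps;f,U)$, then
$$
\sum_jN\bigl(\eps+\delta;f,\{\chi_j=1\}\bigr)\le n+D(n).
$$
\item If $n=\sum_jN(\eps;f,U_j)$, then
$$
N\bigl(\eps+\delta;f,\{\textstyle\sum_j\chi_j=1\}\bigr)\le n+D(n).
$$
\end{enumerate}
\end{theorem}

The plan of the proof is as follows. The commutator of $P$ with a rational function of degree $n$ has rank at most $n$. Its blocks that connect different sets $U_j$ are very close to operators of small rank. So the diagonal blocks share the rank $n$ among themselves, and Lemma~\ref{lma.b1} turns each of them back into a rational function.

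\subsection{Cutting a rational function}

\begin{lemma}\label{lma.c2}
Let $\chi_1,\dots,\chi_m:\bbT\to[0,1]$ be continuous functions with disjoint supports $U_j$. Suppose that each $[P,\chi_j]$ is of type $(d,\delta_0)$, where $d\ge1$. Let $r$ be a rational function of degree at most $n$ with $\abs r\le H$ on $U=\bigcup U_j$. Then there are rational functions $s_j$, real if $r$ is real, such that
$$
\sum_j\deg s_j\le n+5md,\qquad\norm{\chi_jr-s_j}_{C(\bbT)}\le48m(n+5md)H\delta_0 .
$$
\end{lemma}

\begin{proof}
Put $\tilde r=r\1_U$, $\Lambda=[P,\tilde r]$ and $C_j=[P,\chi_j]$. Write $r=p/q$ in lowest terms. The operator $\1_U\Lambda\1_U$ has the integral kernel
$$
\frac{r(w)-r(z)}{1-z\bar w}=\frac w{q(z)q(w)}\cdot\frac{p(w)q(z)-p(z)q(w)}{w-z},\qquad z,w\in U .
$$
The last fraction is a polynomial of degree less than $n$ in $z$. Hence the operator $Y=\sum_j\chi_j\Lambda\1_U$ has rank at most $n$.

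If $\psi$ is a bounded function with $\chi_j\psi=0$, then the identity $\chi_jP=P\chi_j-C_j$ gives
\begin{equation}
\chi_j\Lambda\psi=(\tilde rC_j-C_j\tilde r)\psi .
\label{c1}
\end{equation}
Put $T_j=\chi_j\Lambda\1_{U_j}$. By \eqref{c1}, the operator
$$
Y-\sum_jT_j=\sum_j\chi_j\Lambda\1_{U\setminus U_j}
$$
is of type $(2md,2mH\delta_0)$. So $\sum_jT_j$ is of type $(n+2md,2mH\delta_0)$. This sum is orthogonal, because $T_j=\1_{U_j}T_j\1_{U_j}$. Therefore the $T_j$ are of types $(k_j,2mH\delta_0)$ with $\sum k_j\le n+2md$.

Next, $[P,\chi_jr]=C_j\tilde r+\chi_j\Lambda$. Using \eqref{c1} again, we find
$$
[P,\chi_jr]-T_j=C_j\tilde r\1_{U_j}+\tilde rC_j\1_{\bbT\setminus U_j}.
$$
Thus $[P,\chi_jr]$ is of type $(k_j+2d,4mH\delta_0)$. Now apply Lemma~\ref{lma.b1} to each of the continuous functions $\chi_jr$.
\end{proof}

Nothing is assumed here about $r$ outside $U$. It may even have poles on $\bbT\setminus U$.

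\subsection{Proof of Theorem~\ref{thm.c1}}
Take $\delta_0=X^{-k}$ in Lemma~\ref{lma.b2}, so that $d\le Ck^2h\log^2X$. Then
$$
48m^2(n+5md)H\delta_0\le C'k^2X^{3-k}(\log X)^2\,\delta .
$$
Since $X\ge4$, we can fix $k$, depending only on $\mathcal B$, so that the right side is at most $\delta$. With this choice the error in Lemma~\ref{lma.c2} is at most $\delta/m$, and $5md\le D(n)$.

(a) Let $r$ have degree $n$ and satisfy $\abs{f-r}\le\eps$ on $U$. The functions $s_j$ of Lemma~\ref{lma.c2} satisfy $\abs{f-s_j}\le\eps+\delta$ wherever $\chi_j=1$.

(b) Let $r_j$ have degree $N(\eps;f,U_j)$ and satisfy $\abs{f-r_j}\le\eps$ on $U_j$. Apply Lemma~\ref{lma.c2} to each pair $\chi_j$, $r_j$ separately. This gives $s_j$ with $\deg s_j\le\deg r_j+5d$ and $\norm{\chi_jr_j-s_j}_\infty\le\delta/m$. Wherever $\sum\chi_j=1$, we have
$$
\Bigl|f-\sum_js_j\Bigr|\le\sum_j\chi_j\abs{f-r_j}+\delta\le\eps+\delta .\qed
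$$

\subsection{Proofs of Theorem~\ref{thm.a3} and Corollary~\ref{cor.a4}}
For Theorem~\ref{thm.a3}(a), choose Gevrey cut-offs with disjoint supports that equal $1$ on the sets $I_j$. For (b), choose a Gevrey partition of unity with supports in the sets $I_j$. Add these functions to $\mathcal B$ and apply Theorem~\ref{thm.c1}.

For the corollary, put $f=\sum f_j$. Choose disjoint closed sets $I_j$ that contain the singular supports of the $f_j$ in their interiors. By \eqref{b2}, a smooth function has $N(\eps)=o(\eps^{-1/\alpha})$. By \eqref{b1}, adding such a function does not change the upper and lower limits of $\eps^{1/\alpha}N(\eps)$.

Apply Theorem~\ref{thm.a3}(b) to $f_j$, with a cover formed by $I_j$ and a closed set near which $f_j$ is smooth. Take $\delta$ to be a small fixed multiple of $\eps$. We obtain $\eps^{1/\alpha}N(\eps;f_j,I_j)\to c_j^{1/\alpha}$, and hence $\eps^{1/\alpha}N(\eps;f,I_j)\to c_j^{1/\alpha}$. Now apply both parts of Theorem~\ref{thm.a3} to $f$, adding in (b) a closed set near which $f$ is smooth. \qed

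\section{Logarithmic singularities}\label{sec.d}

\subsection{Statement of the main result}
For a function $g(y)$ defined near $y=0$, we use the variable $v=-\log\abs y$. Its even and odd parts are defined by
$$
g(\pm e^{-v})=g_\ev(v)\pm g_\od(v).
$$
Let $E[v_1,v_2]=\{y\in\bbR:e^{-v_2}\le\abs y\le e^{-v_1}\}$, where $v_2=\infty$ is allowed. For $A,B\in\bbF$, the \emph{model function} and its \emph{density} are
\begin{equation}
\phi_{A,B}(y)=Av+B\sign y,\qquad\rho(A,B)=\limsup_{L\to\infty}\frac{N(1;\phi_{A,B},E[0,L])}L .
\label{d1}
\end{equation}
The function $s\mapsto\rho(sA,sB)$ is non-decreasing for $s>0$. Put
$$
\Theta(a,b)=\int_0^\infty\rho(av^{-\alpha},bv^{-\alpha})\,dv .
$$

\begin{theorem}\label{thm.d1}
Let $\alpha>0$ and $M=[\alpha]+1$. Let $E$ be $\bbT$ or a compact interval, and let $x_1,\dots,x_J$ be distinct interior points of $E$. Let $f\in C(E)$ be of class $C^M$ away from these points. Near $x_l$, write $f$ as a function of $y=x-x_l$ on the interval, or of $y=\arg(x/x_l)$ on the circle. Suppose that, as $v\to\infty$,
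\begin{equation}
\begin{aligned}
&v^\alpha f_\ev'(v)\to a_l,&&v^\alpha f_\ev^{(k)}(v)\to0\quad(2\le k\le M),\\
&v^\alpha f_\od(v)\to b_l,&&v^\alpha f_\od^{(k)}(v)\to0\quad(1\le k\le M).
\end{aligned}
\label{d2}
\end{equation}
If $\alpha\le1$, suppose also that $f_\ev(v)-f(x_l)=O(v^{-\alpha})$; in this case $a_l=0$. Then
\begin{equation}
\lim_{n\to\infty}n^\alpha R_n(f,E)=\Bigl(\sum_{l=1}^J\Theta(a_l,b_l)\Bigr)^\alpha .
\label{d3}
\end{equation}
Each $\Theta(a_l,b_l)$ is finite, and it is positive unless $a_l=b_l=0$. Moreover,
\begin{equation}
\Theta^\bbR(a,b)=\frac1{\pi^2}\int_0^\infty\fm\bigl((b+\tfrac{i\pi}2a)v^{-\alpha}\bigr)\,dv,\qquad\Theta^\bbF(0,b)=\bigl(\abs b\,u(\alpha)\bigr)^{1/\alpha}.
\label{d4}
\end{equation}
\end{theorem}

Theorem~\ref{thm.a1} is the case $a_1=0$, $b_1=1/2$, and Theorem~\ref{thm.a2} is the case $a_1=a$, $b_1=b$.

At accuracy $\eps$, the relevant values of $v$ are of order $\eps^{-1/\alpha}$. We shall cut this range into blocks, on each of which $f/\eps$ is close to a model function. Theorem~\ref{thm.c1} allows us to add up the degrees needed on the blocks, and the result is a Riemann sum for $\Theta$.

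\subsection{An upper estimate}
Put $\Psi(s)=\min\{s,s^{1/M}\}$. For an integer $j$, let
$$
\lambda_j(g)=\sup_{\abs{v-j}\le1}\Bigl(\sum_{k=1}^M\abs{g_\ev^{(k)}(v)}+\sum_{k=0}^M\abs{g_\od^{(k)}(v)}\Bigr).
$$

\begin{lemma}\label{lma.d2}
Let $g$ be of class $C^M$ for $v_1-2\le v\le v_2+2$. If $v_2=\infty$, suppose that $\sum_j\lambda_j(g)<\infty$ and that $g$ is continuous at $y=0$. Then
$$
N(\eps;g,E[v_1,v_2])\le C_M\sum_{v_1-1\le j\le v_2+1}\Psi(\lambda_j(g)/\eps).
$$
\end{lemma}

\begin{proof}
Write $\lambda_j=\lambda_j(g)$. Let $g_j$ be the function with even part $\int_{-\infty}^vg_\ev'(t)\beta(t-j)\,dt$ and odd part $g_\od(v)\beta(v-j)$. Then $g-\sum g_j$ is constant on $E[v_1,v_2]$. The function $g_j$ vanishes for $v\le j-1$. For $v\ge j+1$ it equals a constant $c_j$ with $\abs{c_j}\le\lambda_j$.

Put $\sigma(y)=1/(1+y^2)$ and $\tau(y)=y/(1+y^2)$, and define $h_j$ by
$$
g_j(y)=c_j\sigma(e^jy)+\tau(e^jy)h_j(e^jy).
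$$
Then $h_j(y)=c_jy$ near $0$ and $h_j(y)=-c_j/y$ near $\infty$. So $h_j$, as a function on the circle, has $C^M$ norm at most $C\lambda_j$.

If $\lambda_j\le\eps$, replace $h_j$ by $0$. Otherwise use \eqref{b2} to replace it by a rational function of degree at most $C(\lambda_j/\eps)^{1/M}$ within distance $\eps$. Since $\sum_j\abs{\tau(e^jy)}\le C$, the total error is at most $C\eps$.

It remains to treat $\sum c_j\sigma(e^jy)$. Go through the indices in increasing order and accumulate the $c_j$. Whenever the accumulated sum exceeds $\eps$ in modulus, let $\tilde c_j$ be this sum and start again. Put $\tilde c_j=0$ at all other indices. At most $\sum\min\{1,\lambda_j/\eps\}$ of the $\tilde c_j$ are non-zero, and the partial sums of $c_j-\tilde c_j$ are bounded by $\eps$. The sequence $\sigma(e^jy)$ is non-increasing and lies in $[0,1]$. Summation by parts gives $\abs{\sum(c_j-\tilde c_j)\sigma(e^jy)}\le\eps$.

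We have proved the bound with $C\eps$ in place of $\eps$ on the left. This suffices, because $\Psi(Cs)\le C\Psi(s)$ for $C\ge1$.
\end{proof}

In particular,
\begin{equation}
N(1;\phi_{A,B},E[0,L])\le C(L+3)\Psi(\abs A+\abs B).
\label{d5}
\end{equation}
Also, $\rho(0,B)=0$ for $\abs B\le1$. Since $M>\alpha$, it follows that $\Theta(a,b)$ is finite if $\alpha>1$ or $a=0$.

\subsection{The model problem}
A dilation of $y$ changes $\phi_{A,B}$ by a constant. Hence $N(t;\phi_{A,B},E[c,c+L])$ does not depend on $c$. Put $\theta_c(y)=\theta(e^cy)$. This function vanishes for $v\le c$ and equals $1$ for $v\ge c+1$. For $c\le c'$, the difference $\theta_c-\theta_{c'}$ is a cut-off of complexity $2$ supported in $E[c,c'+1]$.

\begin{lemma}\label{lma.d3}
For every $t>1$,
$$
\rho(A/t,B/t)\le\liminf_{L\to\infty}L^{-1}N(1;\phi_{A,B},E[0,L]).
$$
\end{lemma}

\begin{proof}
Let $\nu(L,t)=N(t;\phi_{A,B},E[0,L])$ and $L^2\le L'\le L^4$. Put $c_j=-1+j(L-1)$ and $m=\lceil(L'+1)/(L-1)\rceil$. The cut-offs $\theta_{c_j}-\theta_{c_{j+1}}$, $0\le j<m$, are supported in $E[c_j,c_j+L]$, and their sum is $1$ on $E[0,L']$.

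Apply Theorem~\ref{thm.c1}(b) with $\delta=1/L$ and $1\le t\le2$. By \eqref{d5}, $X$ is bounded by a fixed power of $L$, and so
$$
\nu(L',t+1/L)\le m\bigl(\nu(L,t)+C\log^2L\bigr).
$$
Since $m\le(1+C/L)L'/L$, condition \eqref{b3} holds, and Lemma~\ref{lma.b3} applies.
\end{proof}

Next we compute the density. The use of conformal maps and elliptic functions to produce equioscillating approximants goes back to Zolotarev; see \cite{Akh}.

\begin{lemma}\label{lma.d4}
For real $A,B$ and every $t>1$,
$$
\rho^\bbR(A/t,B/t)\le\pi^{-2}\fm(B+\tfrac{i\pi}2A)\le\rho^\bbR(tA,tB).
$$
\end{lemma}

\begin{proof}
Put $S_+=B+[-1,1]$ and $S_-=-B+i\pi A+[-1,1]$. If these segments meet, then $A=0$ and $\abs B\le1$, and the assertion is trivial. Otherwise, the complement of $S_+\cup S_-$ has modulus $\fm=\fm(B+i\pi A/2)$, as one sees by a translation and a reflection.

Let $\Phi$ map the annulus $1<\abs w<e^\fm$ conformally onto this complement. It extends continuously to the boundary. We choose it so that the inner circle goes onto $S_+$ and the outer circle onto $S_-$. For $y\neq0$ with $0\le\arg y\le\pi$, put
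$$
r(y)=\Phi\bigl(e^{-i(\fm/\pi)\log y}\bigr)-A\log y,\qquad p=2\pi^2/\fm .
$$
Then $r(e^{-p}y)=r(y)+Ap$. On both real half-axes, $r-\phi_{A,B}$ is a $p$-periodic function of $v$ with range exactly $[-1,1]$. In particular, $r$ is real there. By reflection it extends to a meromorphic function on $\bbC\setminus\{0\}$. Its poles are simple and form two sequences $\zeta e^{kp}$ and $\bar\zeta e^{kp}$, $k\in\mathbb Z$.

Choose two circles centred at $0$ with radii of the form $\abs\zeta e^{(k+1/2)p}$, one radius in $[e^{-L-1-p},e^{-L-1}]$ and the other in $[e,e^{1+p}]$. On these circles $r=O(L)$. By Cauchy's formula, $r$ on $E[0,L]$ is the sum of its principal parts at the poles between the circles and two Cauchy integrals over the circles. Expand these integrals in powers of $y$ and $1/y$, and keep $C\log L$ terms. We get a real rational function $r_L$ with
$$
\deg r_L\le2L/p+O(\log L),\qquad\abs{r-r_L}\le1/L\ \text{ on }E[0,L].
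$$
Since $2/p=\fm/\pi^2$, the first inequality follows.

Now let $s$ be a real rational function with $\abs{s-\phi_{A,B}}\le1/t$ on $E[0,L]$. For large $L$, the function $r_L-s$ has the sign of $r-\phi_{A,B}$ at each point of $E[0,L]$ where $r-\phi_{A,B}=\pm1$. So it has at least $2L/p-O(1)$ zeros on each of the two intervals that make up $E[0,L]$. Hence $\deg s+\deg r_L\ge4L/p-O(1)$, and $\deg s\ge2L/p-O(\log L)$. This proves the second inequality.
\end{proof}

We recall two classical facts \cite[Chapter II, \S2]{LV}, valid for $0<k<1$. The unit disc slit along $[0,k]$ has modulus $\mu(k)=\frac\pi2K'(k)/K(k)$. Landen's transformation gives
\begin{equation}
\mu(Z)=2\mu(k),\qquad Z=\frac{1-k'}{1+k'},\quad k'=\sqrt{1-k^2}.
\label{d6}
\end{equation}

\begin{lemma}\label{lma.d5}
If $\abs B>1$, then $\rho^\bbF(0,B)=\dfrac1\pi\dfrac{K'(1/\abs B)}{K(1/\abs B)}$ for both $\bbF=\bbR$ and $\bbF=\bbC$.
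\end{lemma}

\begin{proof}
We may assume that $B=1/k$ with $0<k<1$. The M\"obius map
$$
G_k(x)=\frac{1+k}k\cdot\frac{1-x}{1+x}
$$
sends $[0,k]$ onto $B+[-1,1]$ and $[1/k,\infty]$ onto $-B+[-1,1]$. By symmetry in the unit circle, $\fm(B)=2\mu(k)$. This expression is continuous in $B$, so Lemma~\ref{lma.d4} proves the assertion for $\bbF=\bbR$. It also gives the upper bound for $\bbF=\bbC$.

For the lower bound we use the relation between the third and fourth problems of Zolotarev \cite{IT}. Let $s$ be a complex rational function with $\abs{s-B\sign y}\le1$ on $E[0,L]$. Put $w=(ks-k')/(ks+k')$. The points $\pm k'$ are symmetric with respect to both circles $\abs{z\mp1}=k$. A direct calculation then gives $\abs w^2\le Z$ on the positive part of $E[0,L]$ and $\abs w^2\ge1/Z$ on the negative part, with $Z$ as in \eqref{d6}.

On the real axis, $\abs w^2$ is a real rational function of degree at most $2\deg s$. The function $G_Z(\abs w^2)$ approximates $Z^{-1}\sign y$ with error at most $1$. Therefore, by \eqref{d6},
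$$
2\rho^\bbC(0,1/k)\ge\rho^\bbR(0,1/Z)=2\rho^\bbR(0,1/k).\qedhere
$$
\end{proof}

\subsection{Proof of Theorem~\ref{thm.d1}}
On the circle we replace the local coordinate $y$ by the M\"obius coordinate $\tan(y/2)$. This is an odd function of $y$, and it changes $v$ by $\log2+O(e^{-2v})$, with the same bound for the derivatives of the remainder. So the hypotheses are preserved.

\emph{Step 1: one singular point.} Fix $x_l$ and drop the index $l$. Let $\Delta=E[v_0,\infty]$, where $v_0$ is any sufficiently large fixed number. We claim that
\begin{equation}
\lim_{\eps\to0}\eps^{1/\alpha}N(\eps;f,\Delta)=\Theta(a,b).
\label{d7}
\end{equation}
Put $V=\eps^{-1/\alpha}$. Fix small $\delta,\eta,\kappa>0$ and a partition $\eta=w_0<\dots<w_m=1/\eta$. Let
$$
(A_i,B_i)=w_i^{-\alpha}(a,b),\qquad\phi_i=\phi_{A_i,B_i},\qquad g_i=f/\eps-\phi_i .
$$
By \eqref{d2}, if the partition is fine enough and $\eps$ is small, then $\lambda_j(g_i)\le\kappa$ for $Vw_{i-1}-2\le j\le Vw_i+2$. Put $F_i=E[Vw_{i-1},Vw_i+1]$. Lemma~\ref{lma.d2} gives
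\begin{equation}
N(\delta;g_i,F_i)\le C\kappa\delta^{-1}V(w_i-w_{i-1}),\qquad1\le i\le m .
\label{d8}
\end{equation}

We also have $\lambda_j(f)\le Cj^{-\alpha}$. Hence, for small $\eps$, Lemma~\ref{lma.d2} gives
\begin{equation}
N(\eps;f,E[v_0-1,\eta V+1])\le C\eta^{1-\alpha/M}V .
\label{d9}
\end{equation}
If $\alpha>1$, it also gives
\begin{equation}
N(\eps;f,E[V/\eta,\infty])\le C\eta^{\alpha-1}V .
\label{d10}
\end{equation}
If $\alpha\le1$ and $\eta$ is small, the left side of \eqref{d10} is zero, because $\abs{f-f(x_l)}\le C\eta^\alpha\eps$ on that set.

For the upper bound, apply Theorem~\ref{thm.c1}(b) to the cut-offs
$$
\theta_{v_0-1}-\theta_{Vw_0},\qquad\theta_{Vw_{i-1}}-\theta_{Vw_i}\quad(1\le i\le m),\qquad\theta_{Vw_m},
$$
whose sum is $1$ on $\Delta$. We let the accuracy pass from $(1+\delta)\eps$ to $(1+2\delta)\eps$. By \eqref{b1},
$$
N((1+\delta)\eps;f,F_i)\le N(1;\phi_i,F_i)+N(\delta;g_i,F_i).
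$$
All the degrees involved are $O(V)$, so the term $D$ in Theorem~\ref{thm.c1} is $O(\log^2V)$. By \eqref{d1} and \eqref{d8}--\eqref{d10},
$$
\limsup_{\eps\to0}\frac{N((1+2\delta)\eps;f,\Delta)}V\le\sum_i(w_i-w_{i-1})\rho(A_i,B_i)+\frac{C\kappa}{\delta\eta}+o_\eta(1),
$$
where $o_\eta(1)$ depends only on $\eta$ and tends to $0$ with $\eta$. The sum is a Riemann sum of a monotone function. Let the mesh and $\kappa$ tend to $0$, then $\eta\to0$, and then $\delta\to0$. We find that the upper limit in \eqref{d7} is at most $\Theta(a,b)$. In particular, $N(\eps;f,\Delta)=O(V)$.

For the lower bound, use the cut-offs $\theta_{Vw_{i-1}+1}-\theta_{Vw_i-1}$. Their supports are disjoint subsets of $\Delta$, and they equal $1$ on the sets $F_i'=E[Vw_{i-1}+2,Vw_i-1]$. By Theorem~\ref{thm.c1}(a) and \eqref{b1},
\begin{align*}
N(\eps;f,\Delta)+O(\log^2V)&\ge\sum_iN((1+\delta)\eps;f,F_i')\\
&\ge\sum_i\bigl(N(1+2\delta;\phi_i,F_i')-N(\delta;g_i,F_i')\bigr).
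\end{align*}
Lemma~\ref{lma.d3} and \eqref{d8} now give
$$
\liminf_{\eps\to0}\frac{N(\eps;f,\Delta)}V\ge\sum_i(w_i-w_{i-1})\,\rho\Bigl(\frac{A_i}{1+3\delta},\frac{B_i}{1+3\delta}\Bigr)-\frac{C\kappa}{\delta\eta}.
$$
When the mesh, $\kappa$ and then $\eta$ tend to $0$, the right side tends to $(1+3\delta)^{-1/\alpha}\Theta(a,b)$. Letting $\delta\to0$ proves \eqref{d7}.

\emph{Step 2: several singular points.} Choose disjoint neighbourhoods $\Delta_l$ of the points $x_l$ as in Step 1. Apply Theorem~\ref{thm.c1}(a) with fixed Gevrey cut-offs that equal $1$ on the $\Delta_l$ and have disjoint supports in $E$. Together with \eqref{d7}, this gives
$$
\liminf_{\eps\to0}\eps^{1/\alpha}N(\eps;f,E)\ge\sum_l\Theta(a_l,b_l).
$$
For the opposite inequality, extend $f$ as a $C^M$ function beyond the endpoints of $E$, if there are any. Take a Gevrey partition of unity on $E$ with one function supported in each $\Delta_l$ and one more supported away from all the points $x_l$. By \eqref{b2}, the last piece needs degree $O(\eps^{-1/M})=o(\eps^{-1/\alpha})$. Theorem~\ref{thm.c1}(b) and \eqref{d7} complete the proof of \eqref{d3}.

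\emph{Step 3: the constants.} Replace $(A,B)$ by $v^{-\alpha}(a,b)$ in Lemma~\ref{lma.d4} and integrate over $v$. The first integral in \eqref{d4}, with its factor $\pi^{-2}$, then lies between $t^{-1/\alpha}\Theta^\bbR(a,b)$ and $t^{1/\alpha}\Theta^\bbR(a,b)$ for every $t>1$. So it equals $\Theta^\bbR(a,b)$. The second formula in \eqref{d4} follows from Lemma~\ref{lma.d5} by the substitution $v=\abs b^{1/\alpha}s$.

Finally, apply \eqref{d3} to the function $\omega$ of Theorem~\ref{thm.a2}. The uniform norm dominates the BMO norm, so $\Theta(a,b)^\alpha$ is at least the right side of \eqref{a4}. This is positive unless $a=b=0$. \qed

\section{Brownian motion}\label{sec.e}

Here we prove Theorem~\ref{thm.a5}. We take $W$ to be a two-sided Brownian motion. Best approximants on an interval $I$ exist, and $R_n(f,I)$ is continuous in $f$. So $N(t;W,I)=\#\{n\ge0:R_n(W,I)>t\}$ is a random variable. It depends only on the increments of $W$ on $I$.

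The H\"older norm of exponent $1/4$ of $W$ on $[0,1]$ has finite moments of all orders. By Brownian scaling and Jackson's theorem,
\begin{equation}
\bbE\,N(t;W,[0,L])^2\le CL^4,\qquad L\ge1,\ t\ge1 .
\label{e1}
\end{equation}

\subsection{The mean degree}
Put $\nu(L,t)=\bbE\,N(t;W,[0,L])$. By scaling, $\nu(L,t)=\nu(L/t^2,1)$.

\begin{lemma}\label{lma.e1}
There is a constant $c\in(0,\infty)$ such that $\nu(L,t)/L\to c/t^2$ as $L\to\infty$, for every $t>0$.
\end{lemma}

\begin{proof}
For large $L$, put
$$
h=[\sqrt L],\qquad\ell=\frac L{h+1},\qquad\chi(x)=\sum_{k=0}^{h-1}\beta(x/\ell-k).
$$
This is a cut-off of complexity $h$. It is supported in the interval $[-\ell,h\ell]$ of length $L$, and it equals $1$ on $[0,(h-1)\ell]$.

Let $L^2\le L'\le L^4$. The translates of $\chi$ by $jh\ell$, $0\le j<m$, add up to $1$ on $[0,L']$ for some $m=(1+O(L^{-1/2}))L'/L$. Put $I_j=jh\ell+[-\ell,h\ell]$. For $1\le t\le2$, Theorem~\ref{thm.c1}(b) gives
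\begin{equation}
N(t+1/L;W,[0,L'])\le\sum_{j<m}N(t;W,I_j)+Cmh\log^2X .
\label{e2}
\end{equation}
By \eqref{e1} and the Cauchy--Schwarz inequality, $\bbE X$ is bounded by a fixed power of $L$. By Jensen's inequality, $\bbE\log^2X\le C\log^2L$. Taking expectations in \eqref{e2}, we obtain \eqref{b3}. Lemma~\ref{lma.b3} and the scaling relation now show that $\nu(L,t)/L\to c/t^2$ with $c<\infty$.

To see that $c>0$, let $r$ have degree $n$ and satisfy $\abs{W-r}\le1$ on $[0,L]$. Suppose that $[2k,2k+2]\subset[0,L]$ and
$$
W(2k+1)>2+\max\{W(2k),W(2k+2)\}.
$$
Then $\operatorname{Re}r$ is non-constant and has a local maximum in $(2k,2k+2)$. But $\operatorname{Re}r$ is a rational function of degree at most $2n$, so it has at most $4n$ critical points. The displayed event has a positive probability that does not depend on $k$. Hence $\nu(L,1)\ge c_1L$ for large $L$, with $c_1>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.a5}}
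Put $W_\eps(x)=\eps^{-1}W(\eps^2x)$, $L'=\eps^{-2}$ and $L=\eps^{-1/2}$. Then $W_\eps$ is a Brownian motion, $L'=L^4$, and
$$
N(t\eps;W,[0,1])=N(t;W_\eps,[0,L']).
$$
Fix $t>1$ and $q\in(0,1)$, and let $\eps\to0$ along the sequence $q^k$.

Apply \eqref{e2} to $W_\eps$, starting from accuracy $1$. Almost every path of $W$ is H\"older continuous of exponent $1/4$ on $[-1,2]$. So $X$ is eventually bounded by a fixed power of $1/\eps$, and the last term in \eqref{e2} is $o(L')$.

The sum $S=\sum_jN(1;W_\eps,I_j)$ has $m\sim L^3$ identically distributed terms, and $\bbE S/L'\to c$ by Lemma~\ref{lma.e1}. Terms whose indices differ by at least $2$ are independent. By \eqref{e1}, the variance of $S/L'$ is $O(L^3L^4L^{-8})=O(1/L)$, which is summable along our sequence. By Chebyshev's inequality and the Borel--Cantelli lemma, $S/L'\to c$ almost surely. Therefore
$$
\limsup\eps^2N(t\eps;W,[0,1])\le c\quad\text{almost surely.}
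$$

For the lower bound, take the translates of $\chi$ by $\ell+j(h+2)\ell$, $j\ge0$, that are supported in $[0,L']$. Their supports are disjoint and their number is $(1+o(1))L'/L$. They equal $1$ on intervals $I_j'$ of length $(h-1)\ell\sim L$. By Theorem~\ref{thm.c1}(a), almost surely
$$
\sum_jN(t;W_\eps,I_j')\le N(\eps;W,[0,1])+o(L').
$$
The same variance estimate shows that the left side, divided by $L'$, tends to $c/t^2$ almost surely. Thus
$$
\liminf\eps^2N(\eps;W,[0,1])\ge c/t^2\quad\text{almost surely.}
$$

Now use the monotonicity of $N$ in $\eps$, and let $t\to1$ and $q\to1$ along sequences. We obtain $\eps^2N(\eps;W,[0,1])\to c$ almost surely as $\eps\to0$. This proves the theorem with $c_\bbF=\sqrt c$. \qed

\end{document}
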